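\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\overline{\D}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcV}{\mathcal{V}}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the split-shift theorem]{A short proof of the
split-shift theorem for polynomials with no zeros on a face of the bidisk}
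\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is a truncated moment problem on the
two-torus $\T^2$ which arises in prediction theory and in the
factorization of positive trigonometric polynomials. On the circle $\T$
the situation is classical. By the Fej\'er-Riesz lemma, a strictly
positive trigonometric polynomial equals $|p|^2$ for some polynomial $p$
without zeros in the closed unit disk $\cD$. Likewise, every positive
definite Toeplitz matrix is a moment matrix of a \emph{Bernstein-Szeg\H{o}
measure} $d\sigma/|p|^2$ with such a $p$, where $\sigma$ is normalized
Lebesgue measure; see Simon \cite{bS05}. In two variables, only special
arrays of moments come from a measure $d\sigma/|p(z,w)|^2$ with $p$ of the
matching degree, and the problem is to recognize them.

Geronimo-Woerdeman \cite{GW04} solved this problem for $p$ without zeros
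in $\cD^2$, and Knese \cite{gK08} recast the solution in terms of Hilbert
space geometry. Geronimo-Iliev \cite{GI14} then treated polynomials which
are only required to be nonzero on the face $\T\times\cD$. Their criterion
is the vanishing of certain products of recurrence matrices.
Geronimo-Iliev-Knese \cite{GIK} gave the result a coordinate free form.
Their main theorem states that the existence of such a $p$ is equivalent
both to a \emph{matrix condition} and to an orthogonal decomposition called
the \emph{split-shift condition}. This decomposition has since been used to
construct orthonormal bases for Bernstein-Szeg\H{o} measures in the plane
\cite{GI22}.

We know of two proofs, those in \cite{GI14} and \cite{GIK}. In both, most of
the work lies in passing from $p$ to the decomposition. In \cite{GI14} the
matrix condition is obtained first, by an induction which uses the
Gohberg-Semencul formula, matrix orthogonal polynomials, and identities
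among recurrence coefficients from earlier papers. The decomposition is
then extracted from the matrix condition. (An operator version of the
induction is \cite[Lemma 9.3]{GIK}.) In \cite{GIK} the decomposition is
built directly. This takes a factorization of $p(z,0)$, residue
computations, four families of kernels, and a chain of seven intermediate
statements on top of the basic orthogonality relations.

Here we give a short and self-contained proof of the whole theorem, in which
this step becomes a subtraction. To each interval $I\subset\Z$ we attach a
natural orthogonal projection $Q_I$ on $L^2(d\sigma/|p|^2)$. If $p$ has
degree at most $n$ in $z$, the one variable Christoffel-Darboux formula
gives the inclusion-exclusion rule
\[
Q_{[0,\infty)}+Q_{(-\infty,r]}=Q_{\Z}+Q_{[0,r]},\qquad r\geq n-1.
\]
After the shifts $z^jp$ are removed from both sides, the rule says that a
sum of projections is a projection, and this forces the summands to have
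orthogonal ranges. The cases $r=n-1$ and $r=n$ together are the split-shift
condition.

This argument is the new part of the article. We also shorten the converse.
There we need only one of the kernel identities of \cite{GIK}, and only on
$|z|=1$. We recover the moments from a geometric series, whereas \cite{GIK}
uses the forward implication together with a uniqueness argument. For the
matrix condition we keep the argument of \cite{GIK} in condensed form.
Everything borrowed is credited where it occurs and is proved here in full.

Section \ref{NSR} fixes notation and states the theorem. Section
\ref{basic} proves the inclusion-exclusion rule, and Section \ref{BStoSS}
deduces the split-shift condition from it. The converse is in Section
\ref{SStoBS} and the matrix condition is in Section \ref{MC}. Numbered
references to \cite{GI14} and \cite{GIK} follow the arXiv versions.

\section{Notation and statement of results}\label{NSR}

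We keep the notation of \cite{GIK}. Fix integers $n,m\geq0$, write $\vee$
for closed linear span, and put
\begin{align*}
\mcL_{n,m}&=\vee\{z^sw^t: |s|\leq n,\ |t|\leq m\},\\
\mcP_{j,k}&=\vee\{z^sw^t: 0\leq s\leq j,\ 0\leq t\leq k\}.
\end{align*}
The polynomials in $w$ of degree at most $k$ form the space $\C_k[w]$. A
space with an index equal to $-1$ is $\{0\}$. With this convention the
cases $n=0$ and $m=0$ need no separate treatment. We write $P_{\mcV}$ for the
orthogonal projection onto $\mcV$, and $\oplus$ always denotes an orthogonal
sum.

For a polynomial $g$, let $\bar g$ be the polynomial with conjugated
coefficients. A linear form $\mcT$ on $\mcL_{n,m}$ is \emph{positive} if
\[
\ip{f}{g}=\mcT\bigl(f(z,w)\,\bar g(1/z,1/w)\bigr)
\]
is positive definite on $\mcP_{n,m}$. Three properties of this inner product
are immediate from the formula.
\begin{itemize}
\item It determines $\mcT$.
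\item Multiplication by $z$ is isometric on $\mcP_{n-1,m}$, and
multiplication by $w$ is isometric on $\mcP_{n,m-1}$.
\item For $j\leq n$ and $k\leq m$, the reflection
$f\mapsto z^jw^k\bar f(1/z,1/w)$ is anti-unitary on $\mcP_{j,k}$.
\end{itemize}
We need the orthogonal complements
\begin{align*}
\mcE^1_{j,k}&=\mcP_{j,k}\ominus w\mcP_{j,k-1},\\
\mcE^2_{j,k}&=\mcP_{j,k}\ominus z\mcP_{j-1,k},\\
\mcF^2_{j,k}&=\mcP_{j,k}\ominus \mcP_{j-1,k}.
\end{align*}
Note that $\dim\mcE^1_{j,m}=j+1$ and $\dim\mcE^2_{n,k}=k+1$.

\begin{definition}
A positive form $\mcT$ satisfies the \emph{split-shift condition} if there
is a decomposition $\mcE^1_{n-1,m}=\mcK_1\oplus\mcK_2$ for which
\[
\mcK_1\perp z\mcK_2,\qquad \mcK_1\subset\mcE^1_{n,m},\qquad
z\mcK_2\subset\mcE^1_{n,m}.
\]
\end{definition}

The matrix condition involves the operators
\begin{align*}
A&:\mcE^1_{n-1,m}\to w\mcE^2_{n,m-1}, & Af&=P_{w\mcE^2_{n,m-1}}(zf),\\
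B&:w\mcF^2_{n,m-1}\to\mcE^1_{n-1,m}, & Bf&=P_{\mcE^1_{n-1,m}}f,\\
T&:\mcE^1_{n-1,m}\to\mcE^1_{n-1,m}, & Tf&=P_{\mcE^1_{n-1,m}}(zf).
\end{align*}

\begin{theorem}[{Geronimo-Iliev-Knese \cite[Theorem 2.2]{GIK}}]\label{mainthm}
For a positive linear form $\mcT$ on $\mcL_{n,m}$, these three conditions
are equivalent.
\begin{enumerate}
\item (Bernstein-Szeg\H{o} condition) Some $p\in\mcP_{n,m}$ without zeros on
$\T\times\cD$ satisfies
\[
\mcT(z^jw^k)=\int_{\T^2}\frac{z^jw^k}{|p(z,w)|^2}\,d\sigma,
\qquad |j|\leq n,\ |k|\leq m.
\]
\item The split-shift condition holds.
\item (Matrix condition) $A$ vanishes on the smallest $T$-invariant subspace
containing $\ran B$. Equivalently, $AT^jB=0$ for $0\leq j\leq n-1$.
\end{enumerate}
\end{theorem}

The proof in \cite{GIK} also describes $\mcK_1$ and $\mcK_2$ in terms of $p$.
We do not need this description to prove Theorem \ref{mainthm}, but it can
be read off afterwards in a few lines.

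\begin{theorem}[{\cite[Theorems 2.3 and 4.8]{GIK}}]\label{explicit}
Assume condition {\rm(1)}. Write $p(z,0)=a(z)b(z)$, where $a$ has no zeros in
$\cD$ and all zeros of $b$ lie in $\D$, and let $d=\deg b$. Then the spaces
\begin{equation}\label{Kexplicit}
\begin{aligned}
\mcK_1&=P_{\mcE^1_{n-1,m}}\{ag: g\in\C[z],\ \deg g<d\},\\
\mcK_2&=P_{\mcE^1_{n-1,m}}\{bg: g\in\C[z],\ \deg g<n-d\}
\end{aligned}
\end{equation}
satisfy
\begin{equation}\label{split}
\mcE^1_{n-1,m}=\mcK_1\oplus\mcK_2,\qquad
\mcE^1_{n,m}=\mcK_1\oplus z\mcK_2\oplus\C p.
\end{equation}
\end{theorem}

\section{Projections for Bernstein-Szeg\H{o} measures}\label{basic}

We begin with the classical Christoffel-Darboux formula
\cite[Theorem 2.2.7]{bS05}, which serves in both directions.

\begin{lemma}\label{CD}
Let $N\geq0$, let $q\in\C_N[w]$ have no zeros in $\cD$, and put
$q^*(w)=w^N\bar q(1/w)$. The reproducing kernel of $\C_{N-1}[w]$ in
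$L^2(\T,d\sigma/|q|^2)$ is
\[
\Lambda(w,\eta)=
\frac{q(w)\overline{q(\eta)}-q^*(w)\overline{q^*(\eta)}}{1-w\bar\eta}.
\]
\end{lemma}

\begin{proof}
The numerator vanishes when $w\bar\eta=1$, so $\Lambda$ is a polynomial of
degree less than $N$ in each of $w$ and $\bar\eta$. Let $u\in\C_{N-1}[w]$ and
$\eta\in\D$. Since $\overline{q^*(w)}=\bar w^Nq(w)$ on $\T$, the inner product
of $u$ with $\Lambda(\cdot,\eta)$ is
\[
q(\eta)\int_\T\frac{u(w)}{q(w)}\,\frac{d\sigma(w)}{1-\bar w\eta}
-q^*(\eta)\int_\T\frac{\bar w^Nu(w)}{\overline{q(w)}}\,
\frac{d\sigma(w)}{1-\bar w\eta}.
\]
The first term is $u(\eta)$ by Cauchy's formula. The second is zero because
its integrand is a series in strictly negative powers of $w$. The resulting
identity is polynomial in $\eta$, so it holds for all $\eta\in\C$.
\end{proof}

In the rest of this section and in the next, $p\in\mcP_{n,m}$ has no zeros on
$\T\times\cD$, and we work in $L^2(\T^2,d\sigma/|p|^2)$. Multiplication by $z$
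and by $w$ are unitary on this space. For an interval $I$ of integers define
\[
\mcP_{I,k}=\vee\{z^sw^t: s\in I,\ 0\leq t\leq k\},\qquad
\mcE_I=\mcP_{I,m}\ominus w\mcP_{I,m-1},
\]
and let $Q_I$ be the orthogonal projection onto $\mcE_I$. The weight is
bounded above and below, so $\mcP_{I,k}$ consists of the $L^2$ functions with
Fourier support in $I\times[0,k]$. These are polynomials in $w$ with
coefficients in $L^2(\T)$.

The next lemma is essentially \cite[Lemma 3.1]{GIK}.

\begin{lemma}\label{shifts}
The functions $z^jp$, $j\in\Z$, form an orthonormal basis of $\mcE_\Z$.
\end{lemma}

\begin{proof}
For $f\in\mcP_{\Z,m}$, the mean value property in $w$ gives
\begin{equation}\label{meanvalue}
\ip{f}{z^jp}=\int_{\T^2}\bar z^j\,\frac{f}{p}\,d\sigma
=\int_\T\bar z^j\,\frac{f(z,0)}{p(z,0)}\,d\sigma(z).
\end{equation}
Taking $f=z^ip$ shows orthonormality. Moreover, $f$ is orthogonal to every
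$z^jp$ exactly when $f(\cdot,0)=0$, that is, when $f\in w\mcP_{\Z,m-1}$.
\end{proof}

We now come to the inclusion-exclusion rule. The inclusion \eqref{markov} in
its proof is the Markov property of a vector autoregressive process. In the
present setting it is known from \cite[Lemma 4.2]{GI14} and
\cite[Proposition 3.5]{GIK}, and we derive it from a parametrized
Christoffel-Darboux kernel as in \cite{GIK12} and \cite{GIK}.

\begin{prop}\label{incexc}
If $r\geq n-1$, then
\[
Q_{[0,\infty)}+Q_{(-\infty,r]}=Q_{\Z}+Q_{[0,r]}.
\]
\end{prop}

\begin{proof}
Let $k$ be $m$ or $m-1$, and write
\[
\mcS=\mcP_{\Z,k},\quad \mcS_+=\mcP_{[0,\infty),k},\quad
\mcS_-=\mcP_{(-\infty,r],k},\quad \mcS_0=\mcP_{[0,r],k}.
\]
We claim that
\begin{equation}\label{markov}
\mcS\ominus\mcS_-\subset\mcS_+.
\end{equation}
For $z\in\T$ and $\eta\in\D$, let $\Lambda_\eta(z,w)$ be the kernel
$\Lambda(w,\eta)$ of Lemma \ref{CD} for $q=p(z,\cdot)$ and $N=k+1$. As a
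function of $z$, its numerator is a trigonometric polynomial of degree at
most $n$ and its denominator is constant. Hence
$\Lambda_\eta\in\mcP_{[-n,n],k}$, and so $z^j\Lambda_\eta\in\mcS_-$ for all
$j<0$. If $f\in\mcS\ominus\mcS_-$, then integrating first in $w$ gives
\[
0=\ip{f}{z^j\Lambda_\eta}=\int_\T\bar z^jf(z,\eta)\,d\sigma(z)
=\sum_{t=0}^k\hat f(j,t)\,\eta^t
\]
for all $j<0$ and $\eta\in\D$. Thus $f\in\mcS_+$, which proves \eqref{markov}.

The orthogonal complement of $\mcS\ominus\mcS_-$ in $\mcS_+$ is
$\mcS_+\cap\mcS_-=\mcS_0$. Therefore
\[
P_{\mcS_+}=(P_{\mcS}-P_{\mcS_-})+P_{\mcS_0}.
\]
When $k=m-1$, multiply all four spaces by $w$, which preserves this identity.
Subtracting the result from the identity for $k=m$ proves the proposition.
\end{proof}

\section{From the Bernstein-Szeg\H{o} condition to the split-shift
condition}\label{BStoSS}

All the orthogonality relations we want come from the following standard
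fact.

\begin{lemma}\label{sumproj}
If $P_{\mcV_1}+\dots+P_{\mcV_s}=P_{\mcV}$ for closed subspaces of a Hilbert
space, then $\mcV=\mcV_1\oplus\dots\oplus\mcV_s$.
\end{lemma}

\begin{proof}
For $x\in\mcV_i$,
\[
\|x\|^2\geq\ip{P_\mcV x}{x}=\|x\|^2+\sum_{j\neq i}\|P_{\mcV_j}x\|^2.
\]
So the $\mcV_i$ are mutually orthogonal, and $\sum_iP_{\mcV_i}$ is the
projection onto their sum.
\end{proof}

\begin{proof}[Proof of {\rm(1)}$\Rightarrow${\rm(2)} in Theorem \ref{mainthm}]
By (1), the inner product of $\mcT$ is that of $L^2(d\sigma/|p|^2)$, so
$\mcE_{[0,r]}=\mcE^1_{r,m}$ for $r=n-1,n$. By Lemma \ref{shifts},
$z^jp\in\mcE_I$ whenever $[j,j+n]\subset I$. We may therefore define
\begin{align}
\mcK_1&=\mcE_{[0,\infty)}\ominus\vee\{z^jp: j\geq0\},\label{K1}\\
\mcK_2&=\mcE_{(-\infty,n-1]}\ominus\vee\{z^jp: j\leq-1\}.\label{K2}
\end{align}
Multiplication by $z$ gives
\begin{equation}\label{zK2}
z\mcK_2=\mcE_{(-\infty,n]}\ominus\vee\{z^jp: j\leq0\}.
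\end{equation}
The shifts removed in \eqref{K1} and \eqref{K2} run exactly once through the
orthonormal basis of $\mcE_\Z$. So do those removed in \eqref{K1} and
\eqref{zK2}, except that $p$ occurs twice. Proposition \ref{incexc} now gives
\begin{align*}
P_{\mcK_1}+P_{\mcK_2}
&=Q_{[0,\infty)}+Q_{(-\infty,n-1]}-Q_\Z=Q_{[0,n-1]},\\
P_{\mcK_1}+P_{z\mcK_2}+P_{\C p}
&=Q_{[0,\infty)}+Q_{(-\infty,n]}-Q_\Z=Q_{[0,n]}.
\end{align*}
By Lemma \ref{sumproj} both decompositions in \eqref{split} hold, and they
contain the split-shift condition.
\end{proof}

The space \eqref{K1} and the reflection of \eqref{K2} already appear in
\cite[Section 4]{GIK}. There they are first computed explicitly, then shown
to consist of polynomials, and finally shown to fit together. Lemma
\ref{sumproj} gives the last two facts at once, and the explicit form then
follows by counting dimensions.

\begin{proof}[Proof of Theorem \ref{explicit}]
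We show that the spaces \eqref{K1} and \eqref{K2} are given by
\eqref{Kexplicit}. Any $f\in\mcE^1_{n-1,m}$ differs from $f(z,0)$ by an
element of $w\mcP_{n-1,m-1}$, so $f$ is the projection of $f(z,0)$ onto
$\mcE^1_{n-1,m}$. By \eqref{meanvalue}, the rational function
$h(z)=f(z,0)/p(z,0)$ has Fourier coefficients $\ip{f}{z^jp}$.

If $f\in\mcK_1$, these vanish for $j\geq0$. Then $h$ has all its poles in $\D$
and vanishes at infinity, so $f(z,0)=ag$ with $\deg g<d$. If $f\in\mcK_2$,
they vanish for $j<0$. Then $h$ has no poles in $\D$, so $f(z,0)=bg$, and
$\deg g<n-d$ because $\deg f(z,0)<n$.

This proves $\subset$ in both lines of \eqref{Kexplicit}. The right sides
have dimensions at most $d$ and $n-d$, while $\dim\mcK_1+\dim\mcK_2=n$. So both
inclusions are equalities.
\end{proof}

\section{From the split-shift condition to the Bernstein-Szeg\H{o}
condition}\label{SStoBS}

We return to an arbitrary positive form $\mcT$ and its inner product on
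$\mcP_{n,m}$. The first step is to write the norm as an average over the
slices $z=\zeta$. The lemma below is a coordinate free form of the matrix
Bernstein-Szeg\H{o} approximation; see \cite{DGK78} and
\cite[Section 3.6]{DPS08}. Its proof is the usual embedding of a stable
contraction into a vector valued Hardy space \cite{SNF70}.

\begin{lemma}\label{slices}
For each $\zeta\in\T$, the map $e\mapsto e(\zeta,\cdot)$ is a bijection from
$\mcE^2_{n,m}$ onto $\C_m[w]$. If $\|\cdot\|_\zeta$ is the norm on $\C_m[w]$
which makes this map unitary, then
\begin{equation}\label{average}
\|f\|^2=\int_\T\|f(\zeta,\cdot)\|_\zeta^2\,d\sigma(\zeta),
\qquad f\in\mcP_{n,m}.
\end{equation}
\end{lemma}

\begin{proof}
The decomposition $\mcP_{n,m}=\mcE^2_{n,m}\oplus z\mcP_{n-1,m}$ defines linear
operators $C$ and $X$ on $\mcP_{n,m}$, with values in $\mcE^2_{n,m}$ and
$\mcP_{n-1,m}$ respectively, such that
\begin{equation}\label{step}
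f=Cf+zXf,\qquad \|f\|^2=\|Cf\|^2+\|Xf\|^2.
\end{equation}
If $Xf=\lambda f$ with $f\neq0$, then $Cf=(1-\lambda z)f\neq0$, and the second
equation gives $|\lambda|<1$. Hence $\|X^j\|\to0$ geometrically, and
iterating \eqref{step} yields
\[
f(\zeta,\cdot)=\sum_{j\geq0}\zeta^j\,(CX^jf)(\zeta,\cdot),\qquad
\|f\|^2=\sum_{j\geq0}\|CX^jf\|^2.
\]
The first formula says that
$f_\zeta:=\sum_{j\geq0}\zeta^jCX^jf\in\mcE^2_{n,m}$ agrees with $f$ on the
slice $z=\zeta$. So the map in the statement is onto, and it is bijective
because both spaces have dimension $m+1$. It follows that
$\|f(\zeta,\cdot)\|_\zeta=\|f_\zeta\|$. By Parseval's identity, the second
formula is then \eqref{average}.
\end{proof}

It remains to identify the norms $\|\cdot\|_\zeta$, which we do through their
reproducing kernels. Formula \eqref{kernel} below, and its use to exclude
zeros of $p$, come from \cite[Theorem 5.5 and Corollary 5.6]{GIK}; see also
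\cite[Lemma 4.4]{GI14}.

\begin{proof}[Proof of {\rm(2)}$\Rightarrow${\rm(1)} in Theorem \ref{mainthm}]
The space $\mcK_1\oplus z\mcK_2$ has codimension one in $\mcE^1_{n,m}$, so
\eqref{split} holds for some unit vector $p$. Fix $\zeta\in\T$ and put
$q=p(\zeta,\cdot)$. For a subspace $\mcV\subset\mcP_{n,m}$ with orthonormal
basis $\{e_i\}$, set
\[
[\mcV](w,\eta)=\sum_ie_i(\zeta,w)\,\overline{e_i(\zeta,\eta)}.
\]
This does not depend on the basis and is additive over orthogonal sums. Also
$[z\mcV]=[\mcV]$ and $[w\mcV]=w\bar\eta\,[\mcV]$ whenever the shifted space lies
in $\mcP_{n,m}$. Let
\[
D_k=[\mcP_{n,k}]-[\mcP_{n-1,k}],\qquad k=m-1,\,m.
\]
Then $D_m=[\mcE^2_{n,m}]$, so $D_m$ is the reproducing kernel of $\C_m[w]$
with the norm $\|\cdot\|_\zeta$.

By \eqref{split},
\begin{equation}\label{first}
q(w)\overline{q(\eta)}=[\mcE^1_{n,m}]-[\mcE^1_{n-1,m}]
=D_m-w\bar\eta\,D_{m-1}.
\end{equation}
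Reflection takes an orthonormal basis of $\mcP_{j,k}$ to another one, so
\[
[\mcP_{j,k}](w,\eta)
=(w\bar\eta)^k\,\overline{[\mcP_{j,k}](1/\bar w,1/\bar\eta)},
\]
and $D_k$ has the same symmetry. Evaluate \eqref{first} at
$(1/\bar w,1/\bar\eta)$, conjugate, and multiply by $(w\bar\eta)^m$. With
$\rev q(w)=w^m\bar q(1/w)$, the result is
\begin{equation}\label{second}
\rev q(w)\,\overline{\rev q(\eta)}=D_m-D_{m-1}.
\end{equation}
Put $q^*=w\rev q$. Eliminating $D_{m-1}$ from \eqref{first} and
\eqref{second} gives
\begin{equation}\label{kernel}
(1-w\bar\eta)\,D_m(w,\eta)
=q(w)\overline{q(\eta)}-q^*(w)\overline{q^*(\eta)}.
\end{equation}

Suppose that $q(\eta)=0$ for some $\eta\in\cD$. At $w=\eta$ the left side of
\eqref{kernel} is nonnegative, so $q^*(\eta)=0$ as well. Then \eqref{kernel}
shows that $D_m(\cdot,\eta)$ vanishes identically. This is impossible, since
it reproduces the value of the constant function $1$ at $\eta$. Hence $q$ has
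no zeros in $\cD$. As $\zeta$ was arbitrary, $p$ has no zeros on
$\T\times\cD$.

By \eqref{kernel} and Lemma \ref{CD} with $N=m+1$, the function $D_m$ is also
the reproducing kernel of $\C_m[w]$ in $L^2(\T,d\sigma/|q|^2)$. A reproducing
kernel determines the norm, so $\|u\|_\zeta^2=\int_\T|u/q|^2\,d\sigma$ for
$u\in\C_m[w]$. Now \eqref{average} reads
\[
\|f\|^2=\int_{\T^2}\frac{|f|^2}{|p|^2}\,d\sigma,\qquad f\in\mcP_{n,m},
\]
and (1) follows by polarization.
\end{proof}

\section{Equivalence with the matrix condition}\label{MC}

The last equivalence amounts to rewriting the definitions. The argument is
that of \cite[Propositions 6.1 and 6.2]{GIK}, with the two directions handled
together.

\begin{proof}[Proof of {\rm(2)}$\Leftrightarrow${\rm(3)} in Theorem \ref{mainthm}]
Let $\mcE^1_{n-1,m}=\mcK_1\oplus\mcK_2$ be any orthogonal decomposition. An
element of $\mcP_{n,m}$ lies in $\mcE^1_{n,m}$ exactly when it is orthogonal to
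\[
w\mcP_{n,m-1}=w\mcP_{n-1,m-1}\oplus w\mcF^2_{n,m-1}
=zw\mcP_{n-1,m-1}\oplus w\mcE^2_{n,m-1}.
\]
The relations $\mcK_1\perp w\mcP_{n-1,m-1}$ and
$z\mcK_2\perp zw\mcP_{n-1,m-1}$ hold automatically. Consequently
\begin{alignat*}{2}
\mcK_1\subset\mcE^1_{n,m}
&\iff \mcK_1\perp w\mcF^2_{n,m-1} &&\iff \ran B\subset\mcK_2,\\
z\mcK_2\subset\mcE^1_{n,m}
&\iff z\mcK_2\perp w\mcE^2_{n,m-1} &&\iff \mcK_2\subset\ker A,\\
\mcK_1\perp z\mcK_2
&\iff \mcK_1\perp T\mcK_2 &&\iff T\mcK_2\subset\mcK_2.
\end{alignat*}
Thus the split-shift condition holds if and only if some $T$-invariant
subspace contains $\ran B$ and is contained in $\ker A$. This happens if and
only if the smallest $T$-invariant subspace containing $\ran B$ lies in
$\ker A$. Since $\dim\mcE^1_{n-1,m}=n$, the Cayley-Hamilton theorem shows that
this subspace is spanned by the ranges of $T^jB$ for $0\leq j\leq n-1$.
\end{proof}

\end{document}
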